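\documentclass[12pt]{article}

\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\rk}{rk}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\ind}{\mathbf{1}}

\title{A Short Proof of the Growth Rates of the Expected Betti Numbers of Preferential Attachment Clique Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The hubs of a preferential attachment graph create high-dimensional holes in its clique complex. Siu, Samorodnitsky, Yu and He found the order of growth of the expected number of these holes. We give a short, self-contained proof of their theorem. The effect of a new node on the Betti numbers is controlled by one integer, the size of the $2$-core of its link, and the tail of this integer is bounded by summing one convergent series. Neither relative homology nor a general subgraph counting theorem is needed. The proof also gives the order of each expected increment of the Betti numbers.
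\end{abstract}

\section{Introduction}

Preferential attachment is a standard explanation for the heavy-tailed degrees seen in many real networks \citep{BA99}. One way to measure the higher-order structure of such a network is to fill in each of its cliques with a simplex, and to count the holes of the resulting \emph{clique complex} by its \emph{Betti numbers}. For the affine model with $T$ nodes and $m$ edges per new node, \citet{SSYH23} determined the order of the expected Betti number at each dimension $q$ with $2 \le q \le m/2$. It is a power of $T$, logarithmic in $T$, or bounded, according to the strength of the preferential attachment.

In this paper, we give a simpler proof of their theorem, assuming only textbook facts about simplicial homology. We obtain a slightly stronger statement: node $t$ raises the expected Betti number by $\Theta(t^{-2q\chi})$, where $\chi$ is an explicit function of the parameters. The three regimes are those of the series $\sum_t t^{-2q\chi}$. The precise statement is Theorem~\ref{thm:main}.

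\paragraph{Subgraphs of Scale-Free Networks}
Exact product formulas for the probability that prescribed edges are present were found by \citet{BR03} and by \citet{EN11}, for close relatives of our model. For the model itself, \citet{GS19} estimated this probability through a P\'olya urn representation. They then expressed the growth rate of every expected subgraph count as the solution of an optimization problem.

\paragraph{Random Clique Complexes}
\citet{Kahle09} studied the homology of Erd\H{o}s--R\'enyi clique complexes, using among other things the fact that a $j$-dimensional hole in a clique complex needs $2j+2$ nodes (see also \citealp{Gal05}). The proof of \citet{SSYH23} extends this fact to relative homology, and applies the counting theorem of \citet{GS19} to minimal complexes that carry absolute or relative homology. Building on the same decomposition, \citet{Siu24} showed that the orders of magnitude also hold with high probability, up to arbitrarily slowly growing factors. We are not aware of another proof of the theorem.

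\paragraph{Proof Synopsis}
Node $t$ is attached as a cone over its \emph{link}, the complex spanned by its earlier neighbors. Prune the link by repeatedly deleting isolated nodes and leaves, and call what remains the \emph{core}. Pruning does not affect homology at positive dimensions. There are three cases.
\begin{itemize}
\item If the core has fewer than $2q$ nodes, the Betti number at dimension $q$ does not change.
\item If it has exactly $2q$ nodes, the Betti number cannot decrease. It increases when the core is a $(q-1)$-sphere that an earlier node has already coned off.
\item If it has more than $2q$ nodes, the change may have either sign, but it is bounded.
\end{itemize}
Each node of the core costs a factor $t^{-\chi}$ in probability, so the third case is negligible next to the second.

\paragraph{Proof Techniques}
From \citet{SSYH23} we take the idea of applying the Mayer--Vietoris sequence one node at a time, and the octahedral configuration used in the lower bound. They also exploit lower bounds on degrees within links when they count subgraphs. What we add is the use of the core. Their lower bound treats separately the events that a new node fills an old hole and that it fills the hole it would have created, and the second event is what calls for relative homology. Both events force the core to be large, so we never have to analyze either. One tail estimate, Lemma~\ref{lem:tail}, gives the upper bound and the only error term of the lower bound. The two auxiliary facts, Proposition~\ref{prop:edges} and Lemma~\ref{lem:small}, are known, and we prove both.

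\paragraph{Paper Outline}
Section~\ref{sec:main} states the results and Section~\ref{sec:prelim} collects the auxiliary facts. Section~\ref{sec:onestep} turns the three cases above into a deterministic inequality, and Section~\ref{sec:proof} takes its expectation to prove Theorem~\ref{thm:main}. Section~\ref{sec:boundary} treats the boundary cases. Proposition~\ref{prop:edges} is proved in Section~\ref{sec:edges}, and Section~\ref{sec:future} mentions further questions.

\section{Basic Definitions and Main Results}
\label{sec:main}

\paragraph{Preferential Attachment Graphs}
We use the model of \citet{GS19} and \citet{SSYH23}.

\begin{definition}[Preferential Attachment Graph]
Fix an integer $m \ge 1$ and a real number $\delta > -m$. The multigraph $G_2$ consists of nodes $1$ and $2$, joined by $m$ edges. For $t \ge 3$, we obtain $G_t$ from $G_{t-1}$ by adding node $t$ and drawing $m$ edges from it, one after another. Each edge points to a node $v < t$ with probability proportional to $\deg v + \delta$, where the degree counts all edges drawn so far.
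\end{definition}

As in \citet{SSYH23}, we assume $\delta < 0$ unless we say otherwise, so that
\[
\chi = 1 - \frac{1}{2 + \delta/m} \in (0, 1/2).
\]

\paragraph{Clique Complexes and Betti Numbers}
The clique complex of a finite multigraph has a simplex for each nonempty set of pairwise adjacent nodes. We write $X_T = X(T,\delta,m)$ for the clique complex of $G_T$, and $|Y|$ for the number of nodes of a complex $Y$. Homology has rational coefficients, so the Betti number $\beta_q(Y) = \dim H_q(Y)$ is also the rank of the integral homology group. The proof is the same over any field.

\paragraph{Main Results}
Asymptotic notation refers to large $t$ or $T$. Unless we say otherwise, its implied constants, and the constants called $c$ and $C$, are positive and depend only on $q$, $\delta$ and $m$. For a fixed dimension $q$ and $t \ge 3$, let
\[
\Delta_t = \beta_q(X_t) - \beta_q(X_{t-1}).
\]

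\begin{theorem}\label{thm:main}
If $q \ge 2$ and $m \ge 2q$, then $E[\Delta_t] = \Theta(t^{-2q\chi})$. Consequently,
\[
E[\beta_q(X_T)] =
\begin{cases}
\Theta(T^{1-2q\chi}) & \text{if } 2q\chi < 1,\\
\Theta(\log T) & \text{if } 2q\chi = 1,\\
\Theta(1) & \text{if } 2q\chi > 1.
\end{cases}
\]
\end{theorem}

The display is Theorem 3 of \citet{SSYH23}, with their $O(1)$ improved to $\Theta(1)$ in the last case. The same tools recover their Proposition 4, on the boundary cases.

\begin{proposition}\label{prop:boundary}
We have $\beta_0(X_T) = 1$ and $E[\beta_1(X_T)] = (m-1)T + o(T)$. If $m < 2q$, then $\beta_q(X_T) = 0$.
\end{proposition}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Prescribed Edges}

For $3 \le s \le T$ and $1 \le i \le m$, the \emph{slot} $e = (s,i)$ stands for the $i$th edge drawn from node $s$. We write $s_e = s$. The following estimate holds for all $\delta > -m$, and we give a direct proof in Section~\ref{sec:edges}.

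\begin{proposition}[Prescribed Edges; cf.\ Lemma 1 of \citealp{GS19}]\label{prop:edges}
Let $F$ be a set of slots, and fix a node $u_f < s_f$ for each $f \in F$. The probability that every $f \in F$ points to $u_f$ lies between two positive constant multiples of
\[
\prod_{f \in F} u_f^{\chi-1} s_f^{-\chi}.
\]
The constants depend only on $|F|$, $\delta$ and $m$.
\end{proposition}

In particular, if $\Gamma$ is a fixed simple graph with $h$ edges on some of the nodes $1, \dots, T$, then
\begin{equation}\label{eq:subgraph}
P(\Gamma \subseteq G_T) \le C_h \prod_{\substack{uv \in \Gamma\\ u < v}} u^{\chi-1} v^{-\chi},
\end{equation}
where $C_h$ depends only on $h$, $\delta$ and $m$. To see this, sum over the at most $m^h$ ways to assign distinct slots to the edges of $\Gamma$. The edge between $1$ and $2$ needs no slot, and its factor is a constant.

\subsection{Links and Small Clique Complexes}

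We write $\rH$ for reduced homology, with $\rH_j(\emptyset) = 0$ for $j \ge 0$. Let $v$ be a node of a clique complex $Y$. Its \emph{link} $L$ is the clique complex spanned by the neighbors of $v$, and $Y - v$ is the clique complex spanned by the nodes other than $v$. Then $Y$ is the union of $Y - v$ and the cone over $L$ with apex $v$, and these two meet in $L$. Cones are contractible, so for $j \ge 1$ the Mayer--Vietoris sequence \citep[Section 2.2]{Hatcher02} gives the exact sequence
\begin{equation}\label{eq:MV}
\rH_j(L) \to \rH_j(Y - v) \to \rH_j(Y) \to \rH_{j-1}(L) \to \rH_{j-1}(Y - v),
\end{equation}
whose first and last maps are induced by inclusion.

\begin{lemma}[Lemma 2.1.4 of \citealp{Gal05}; Lemma 5.3 of \citealp{Kahle09}]\label{lem:small}
Let $j \ge 0$. If $Y$ is a clique complex with $|Y| \le 2j+1$, then $\rH_j(Y) = 0$.
\end{lemma}

\begin{proof}
We induct on $|Y|$, for all $j$ at once. The claim is clear if $Y$ is empty or a simplex. Otherwise $j \ge 1$, and some node $v$ is not adjacent to all the others, so its link $L$ has at most $2j-1$ nodes. By induction, $\rH_{j-1}(L) = 0$ and $\rH_j(Y-v) = 0$. Now apply \eqref{eq:MV}.
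\end{proof}

\section{A One-Step Inequality}
\label{sec:onestep}

In this section, we bound $\Delta_t$ from both sides, deterministically. Fix $q \ge 2$.

\begin{definition}[Core]
Let $L_t$ be the link of $t$ in $X_t$. Delete from $L_t$, one at a time, nodes that have at most one remaining neighbor, until there are none. The clique complex $K_t$ that is left, possibly empty, is the \emph{core} of $L_t$.
\end{definition}

The graph of $K_t$ is the usual $2$-core. Its degrees are all at least $2$, and it contains every subgraph of $L_t$ with this property, because no node of such a subgraph can be the first of them to be deleted. Note that $|K_t| \le |L_t| \le m$.

Let $S$ be the clique complex on $\{1, \dots, 2q\}$ in which all pairs are adjacent except $\{i, i+q\}$ for $1 \le i \le q$. This is the octahedral $(q-1)$-sphere, and its nodes have degree $2q - 2 \ge 2$. For $t \ge 2q+2$, let $A_t$ be the event that
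\begin{itemize}
\item $X_{2q} = S$, and
\item nodes $2q+1$ and $t$ are both adjacent to every node of $S$.
\end{itemize}
For smaller $t$, let $A_t$ be empty.

\begin{proposition}\label{prop:onestep}
For every $t \ge 3$,
\[
\ind[A_t] - 2^m\, \ind\bigl[|K_t| \ge 2q+1\bigr] \;\le\; \Delta_t \;\le\; 2^m\, \ind\bigl[|K_t| \ge 2q\bigr].
\]
\end{proposition}

\begin{example}
Let $q = 2$, so that $S$ is a square. \citet{SSYH23} illustrate their two error terms by a ``kill'', where the link is an octahedron, and an ``instant kill'', where the link is a cone over a square. These links are their own cores, with six and five nodes. Both fall under the single event $|K_t| \ge 5$.
\end{example}

\begin{proof}[Proof of Proposition~\ref{prop:onestep}]
Each deletion removes an isolated point or retracts a pendant edge. Hence the inclusion $K_t \subseteq L_t$ induces isomorphisms on homology at all positive dimensions, in particular at $q-1$ and $q$. Let $\iota_j \colon \rH_j(K_t) \to \rH_j(X_{t-1})$ be induced by inclusion. Counting dimensions in \eqref{eq:MV}, with $Y = X_t$, $v = t$ and $j = q$, gives
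\[
\Delta_t = \dim \ker \iota_{q-1} - \rk \iota_q.
\]
Both terms are at most the number of simplices of $K_t$, so $|\Delta_t| \le 2^m - 1$. This proves both inequalities when $|K_t| \ge 2q+1$.

Suppose $|K_t| \le 2q$. Lemma~\ref{lem:small} gives $\rH_q(K_t) = 0$, so $\Delta_t = \dim \ker \iota_{q-1} \ge 0$. If $|K_t| < 2q$, the lemma also gives $\rH_{q-1}(K_t) = 0$, so $\Delta_t = 0$. This proves the upper bound, and the lower bound outside $A_t$.

Finally, suppose $|K_t| \le 2q$ and $A_t$ holds. Then $S$ lies in $L_t$, and hence in $K_t$. So the nodes of $K_t$ are exactly $1, \dots, 2q$, and $K_t = X_{2q} = S$. Thus $\rH_{q-1}(K_t)$ has dimension one. The inclusion $S \subseteq X_{t-1}$ factors through the cone $X_{2q+1}$, so $\iota_{q-1} = 0$ and $\Delta_t = 1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We now estimate the probabilities of the events in Proposition~\ref{prop:onestep}.

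\begin{lemma}\label{lem:tail}
For every $k \ge 1$, we have $P(|K_t| \ge k) \le C t^{-k\chi}$.
\end{lemma}

\begin{proof}
Since $|K_t| \le m$, it is enough to prove this bound for $P(|K_t| = k)$ with $k \le m$. On that event, there are nodes $v_1 < \dots < v_k < t$, all adjacent to $t$, that carry a simple graph $\Gamma \subseteq G_t$ of minimum degree at least $2$.

Fix the nodes and $\Gamma$, and apply \eqref{eq:subgraph} to $\Gamma$ together with the $k$ edges to $t$. The edges to $t$ contribute $t^{-k\chi} \prod_i v_i^{\chi-1}$. Since $\chi \le 1/2$, each edge $uv$ of $\Gamma$ contributes $u^{\chi-1} v^{-\chi} \le (uv)^{-\chi}$, so the edges of $\Gamma$ together contribute at most $\prod_i v_i^{-2\chi}$. There are at most $2^{\binom{m}{2}}$ choices of $\Gamma$ on the given nodes. Therefore
\[
P(|K_t| = k) \le C t^{-k\chi} \sum_{v_1 < \dots < v_k} \prod_{i=1}^k v_i^{-1-\chi}
\le C t^{-k\chi} \Bigl( \sum_{v=1}^\infty v^{-1-\chi} \Bigr)^k,
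\]
and the series converges because $\chi > 0$.
\end{proof}

\begin{lemma}\label{lem:sphere}
If $q \ge 2$ and $m \ge 2q$, then $P(A_t) \ge c\, t^{-2q\chi}$ for $t \ge 2q+2$.
\end{lemma}

\begin{proof}
Since $q \ge 2$, consecutive nodes are adjacent in $S$. So $S$ contains the edge between $1$ and $2$, and $A_t$ requires each of the nodes $3, \dots, 2q+1$ to have a specified nonempty set of at most $2q \le m$ earlier neighbors. Prescribe all $m$ slots of each such node, with repetitions, so that they point to exactly this set. Also prescribe that slot $(t,i)$ points to node $i$, for $1 \le i \le 2q$. These prescriptions imply $A_t$. Only the last $2q$ depend on $t$, and each of them contributes a constant times $t^{-\chi}$ in Proposition~\ref{prop:edges}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take expectations in Proposition~\ref{prop:onestep}. By the two lemmas, for $t \ge 2q+2$,
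\[
c\, t^{-2q\chi} - C t^{-(2q+1)\chi} \le E[\Delta_t] \le C t^{-2q\chi}.
\]
The left side is at least $(c/2)\, t^{-2q\chi}$ for all $t$ beyond some $t_0 = t_0(q,\delta,m)$, which proves the first claim. Now
\[
E[\beta_q(X_T)] = E[\beta_q(X_{t_0})] + \sum_{t_0 < t \le T} E[\Delta_t],
\]
and the first term is a nonnegative constant. Hence $E[\beta_q(X_T)] = \Theta\bigl(\sum_{t \le T} t^{-2q\chi}\bigr)$, which gives the three cases.
\end{proof}

\begin{remark}
If $\delta \ge 0$, then $\chi \ge 1/2$, and the expected Betti numbers at dimensions $q \ge 2$ remain bounded. Indeed, $u^{\chi-1} v^{-\chi}$ decreases in $\chi$ for $u < v$. So \eqref{eq:subgraph}, and with it Lemma~\ref{lem:tail}, holds with $1/2$ in place of $\chi$. This gives the summable bound $E[\Delta_t] \le C t^{-q}$.
\end{remark}

\section{Proof of Proposition~\ref{prop:boundary}}
\label{sec:boundary}

Every node after the first has an earlier neighbor, so $\beta_0(X_T) = 1$. Suppose $m < 2q$. If $q = 1$, then $X_T$ is a tree. If $q \ge 2$, then $|K_t| < 2q$, so Proposition~\ref{prop:onestep} gives $\Delta_t \le 0$ for all $t$, while $\beta_q(X_2) = 0$. In both cases $\beta_q(X_T) = 0$.

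Now let $q = 1$ and let $m$ be arbitrary. By \eqref{eq:MV}, we always have $|\Delta_t| \le 2^m$. Since $X_{t-1}$ is connected, \eqref{eq:MV} also gives $\Delta_t = m-1$ whenever $L_t$ consists of $m$ isolated nodes. If it does not, then two slots of $t$ point to the same node $u$, or to adjacent nodes $u < v$. By Proposition~\ref{prop:edges} and \eqref{eq:subgraph}, this has probability at most
\[
C t^{-2\chi} \Bigl( \sum_{u < t} u^{2\chi-2} + \sum_{u < v < t} u^{2\chi-2} v^{-1} \Bigr) = O(t^{-2\chi} \log t),
\]
as $\chi < 1/2$. Hence $E[\Delta_t] \to m-1$, and summing over $t$ completes the proof. \qed

\section{Proof of Proposition~\ref{prop:edges}}
\label{sec:edges}

We first derive an exact formula, \eqref{eq:exact}. It is the analogue for this model of the formulas of \citet{BR03} and \citet[Lemma 1]{EN11}. In place of their induction, we use the familiar fact that the numerators in a P\'olya urn can be reordered. A related construction of a conditioned attachment process appears in \citet{Ross13}.

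Order the slots by the time at which they are drawn, and put $a = m + \delta > 0$. When slot $e = (s,i)$ is drawn, the weight $\deg v + \delta$ of a node $v < s$ equals $a$ plus the number of earlier slots pointing to $v$. The total weight is therefore deterministic:
\[
W_e = a(s-1) + m(s-3) + i - 1 = (2m+\delta)s + O(1).
\]
An outcome is a choice of target for every slot. An outcome in which $d_v$ slots point to $v$, for each $v$, has probability
\[
\frac{\prod_v a(a+1) \cdots (a + d_v - 1)}{\prod_e W_e}.
\]

Let $r_v$ be the number of $f \in F$ with $u_f = v$. Consider a second process, in which the prescribed edges are credited in advance. Each node $v$ starts with weight $a + r_v$. A slot $f \in F$ is forced to point to $u_f$, and adds no weight. The other slots are drawn in proportion to the weights and add $1$ to the weight of their target, as before. The total weight at slot $e \notin F$ is now $W_e + n_e$, where
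\[
n_e = \#\{ f \in F : u_f < s_e \text{ and } f \text{ comes after } e \}
\]
counts the edges that have been credited but not yet drawn. The outcomes of the second process are exactly those that obey the prescription, and it gives such an outcome probability
\[
\frac{\prod_v (a + r_v)(a + r_v + 1) \cdots (a + d_v - 1)}{\prod_{e \notin F} (W_e + n_e)}.
\]
The ratio of the first probability to the second does not depend on the outcome, and the second probabilities sum to $1$. So the probability we want equals this ratio, which is
\begin{equation}\label{eq:exact}
\prod_v a(a+1) \cdots (a + r_v - 1) \;\cdot\; \prod_{f \in F} \frac{1}{W_f} \;\cdot\; \prod_{e \notin F} \Bigl( 1 + \frac{n_e}{W_e} \Bigr).
\end{equation}

We estimate the three factors, with constants that depend only on $|F|$, $\delta$ and $m$, uniformly over all slots. The first lies between $a^{|F|}$ and $(a + |F|)^{|F|}$. The second is $\Theta(\prod_f s_f^{-1})$. For the third, we have $0 \le n_e \le |F|$ and $1/(2m+\delta) = (1-\chi)/m$, so
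\[
\log \Bigl( 1 + \frac{n_e}{W_e} \Bigr) = \frac{(1-\chi)\, n_e}{m s_e} + O(s_e^{-2}),
\]
and the errors have a bounded sum. A given $f \in F$ is counted in $n_e$ by the $m$ slots $e$ of each node $s$ with $u_f < s \le s_f$, up to boundedly many exceptions (from $s = 2$, $s = s_f$ and $e \in F$), and by no other slots. The logarithm of the third factor is therefore
\[
(1-\chi) \sum_{f \in F} \sum_{u_f < s \le s_f} \frac{1}{s} + O(1)
= (1-\chi) \sum_{f \in F} \log \frac{s_f}{u_f} + O(1).
\]
Hence \eqref{eq:exact} is within constant factors of $\prod_f s_f^{-1} (s_f/u_f)^{1-\chi} = \prod_f u_f^{\chi-1} s_f^{-\chi}$. \qed

\section{Future Directions}
\label{sec:future}

Proposition~\ref{prop:onestep} holds for every growing graph in which each node has at most $m$ earlier neighbors. Theorem~\ref{thm:main} therefore extends to any such model that satisfies \eqref{eq:subgraph} and the conclusion of Lemma~\ref{lem:sphere} for some $\chi \in (0, 1/2]$. Models with unbounded out-degrees would require control of how the constants grow with the size of the core. We have also not addressed the leading constants, or the conjecture of \citet{Siu24} that the Betti numbers, divided by their means, converge in distribution.

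\begin{thebibliography}{99}

\bibitem[Barab\'asi and Albert(1999)]{BA99}
A.-L. Barab\'asi and R. Albert.
Emergence of scaling in random networks.
\emph{Science}, 286:509--512, 1999.

\bibitem[Bollob\'as and Riordan(2003)]{BR03}
B. Bollob\'as and O. M. Riordan.
Mathematical results on scale-free random graphs.
In \emph{Handbook of Graphs and Networks}, pages 1--34. Wiley-VCH, 2003.

\bibitem[Eggemann and Noble(2011)]{EN11}
N. Eggemann and S. D. Noble.
The clustering coefficient of a scale-free random graph.
\emph{Discrete Applied Mathematics}, 159, 2011. arXiv:0804.3032.

\bibitem[Gal(2005)]{Gal05}
\'S. R. Gal.
Real root conjecture fails for five- and higher-dimensional spheres.
\emph{Discrete \& Computational Geometry}, 34, 2005.

\bibitem[Garavaglia and Stegehuis(2019)]{GS19}
A. Garavaglia and C. Stegehuis.
Subgraphs in preferential attachment models.
\emph{Advances in Applied Probability}, 51, 2019. arXiv:1806.10406.

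\bibitem[Hatcher(2002)]{Hatcher02}
A. Hatcher.
\emph{Algebraic Topology}.
Cambridge University Press, 2002.

\bibitem[Kahle(2009)]{Kahle09}
M. Kahle.
Topology of random clique complexes.
\emph{Discrete Mathematics}, 309, 2009. arXiv:math/0605536.

\bibitem[Ross(2013)]{Ross13}
N. Ross.
Power laws in preferential attachment graphs and Stein's method for the negative binomial distribution.
\emph{Advances in Applied Probability}, 45, 2013. arXiv:1208.1558.

\bibitem[Siu(2024)]{Siu24}
C. Siu.
The topological behavior of preferential attachment graphs.
arXiv:2406.17619, 2024.

\bibitem[Siu et~al.(2023)]{SSYH23}
C. Siu, G. Samorodnitsky, C. L. Yu and R. He.
The asymptotics of the expected Betti numbers of preferential attachment clique complexes.
arXiv:2305.11259, 2023.

\end{thebibliography}

\end{document}
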